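\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{notations}{Notations}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Quasiphantoms on surfaces isogenous to a product]{A short construction of quasiphantom categories on surfaces isogenous to a higher product with group $(\mathbb{Z}/3)^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K.-S. Lee proved that a surface $(C\times D)/(\Z/3)^2$ isogenous to a higher product with $p_g=q=0$ carries exceptional sequences of four line bundles, whose complements are quasiphantom categories with Grothendieck group $(\Z/3)^5$. We give a short elementary proof, which includes the computation of the first homology and of the zero-cycles of the surface.
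\end{abstract}

\maketitle

\section{Introduction}

The first quasiphantom categories were found as complements of exceptional sequences on surfaces of general type: on the classical Godeaux surface by B\"ohning, Graf von Bothmer and Sosna \cite{BBS}, on Burniat surfaces by Alexeev and Orlov \cite{AO}, and on the Beauville surface by Galkin and Shinder \cite{GS}. Gorchinskiy and Orlov \cite{GO} obtained phantom categories from their products. Lee \cite{Lee} added to this list the surfaces $S=(C\times D)/G$ isogenous to a higher product with $p_g=q=0$ and $G=(\Z/3)^2$. The purpose of this note is to simplify the proof of his result, which is Theorem \ref{main} below.

Lee's proof rests on three facts. The first is that $C$ and $D$ carry equivariant line bundles without cohomology. To see this he computes the group of invariant divisors modulo linear equivalence from results of Dolgachev and of Galkin and Shinder, lists the invariant effective divisors of degree $3$, and rules out eigensections. The second is Bloch's conjecture for $S$, which he takes from Kimura's theory of finite dimensional motives \cite{Ki}. The third is the isomorphism $H_1(S,\Z)\cong(\Z/3)^5$, obtained by Shabalin \cite{Sh} through a cocycle calculation and by Bauer, Catanese and Frapporti \cite{BCF} with a computer. Coughlan \cite{C} found another way to the exceptional sequences, which combines a pushforward formula for abelian covers with a computer search.

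We prove each of the three facts directly.
\begin{enumerate}
\item The curves $C$ and $D$ have bidegree $(3,3)$ in $\PP^1\times\PP^1$. The restriction of $\OO(2,-1)$ to such a curve has no cohomology, because $\OO(2,-1)$ and $\OO(-1,-4)$ have none.
\item The four subgroups of order $3$ cover $G$, and each has a rational quotient on one of the two curves. The resulting identity in $\Z[G]$ makes all points of $S$ rationally equivalent.
\item The group $H_1(S,\Z)$ is the abelianization of a group of order $3^6$ and exponent $3$ whose commutator subgroup has order $3$.
\end{enumerate}
No result about these particular surfaces is quoted. Beyond textbook material we use only the general properties of Hochschild homology stated in Theorem \ref{HH}.

Several ideas are borrowed. The passage from the curves to $S$ by the K\"unneth formula is Lee's (see also \cite{LS}). The model in (1) is the classical canonical model of a curve of genus $4$, and it plays the role of the plane Fermat quintic in \cite{GS}. Argument (2) is a version of the method of ``enough automorphisms'' of Inose and Mizukami \cite{IM}; see also \cite{Bar}, \cite{Bau}. In (3), the reduction to a nilpotent group of class two and the role of $\Lambda^2G$ are in \cite{Sh}. We replace the calculations with words and cocycles made there by a map to the Heisenberg group and a count of orders.

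We describe the two actions and compute the Grothendieck group of $S$ in \S2. The exceptional sequences are built in \S3 and their complements are treated in \S4. In \S5 we compare the sequences with those of \cite{Lee} and comment on the scope of the arguments.

\begin{notations}
Varieties are smooth, connected and projective over $\mathbb{C}$. We write $D^b(S)$ for the bounded derived category of coherent sheaves on $S$, $K(S)$ for its Grothendieck group, and $CH_0(S)$ for the Chow group of zero-cycles. A sheaf is \emph{acyclic} if all its cohomology groups, including $H^0$, vanish. The group $G$ is written multiplicatively.
\end{notations}

\section{Preliminaries}

\begin{defi}
Let a finite group $G$ act on curves $C$ and $D$ of genera $g_C,g_D\geq2$ so that the diagonal action on $C\times D$ is free. The quotient $S=(C\times D)/G$ is said to be \emph{isogenous to a higher product of unmixed type}.
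\end{defi}

Throughout, $S$ is such a surface with $p_g=q=0$ and $G=(\Z/3)^2$, and $\pi\colon C\times D\to S$ is the quotient map. Invariant $1$-forms on either curve descend to $S$, and $\chi(\OO_{C\times D})=9\chi(\OO_S)$. Hence
\begin{equation}\label{basic}
C/G\cong D/G\cong\PP^1,\qquad (g_C-1)(g_D-1)=9.
\end{equation}

The branching data in the next lemma are known from the classification of Bauer and Catanese \cite{BC}.

\begin{lem}\label{curves}
The four subgroups of order $3$ in $G$ can be numbered so that the nontrivial stabilizers are $H_1,H_2$ on $C$ and $H_3,H_4$ on $D$. Each of the covers $C\to C/G$ and $D\to D/G$ has four branch points, and the curves $C/H_1$, $C/H_2$, $D/H_3$, $D/H_4$ are rational.
\end{lem}

\begin{proof}
Since $\PP^1$ is simply connected, the stabilizers on either curve generate $G$. So at least two of the four subgroups have a fixed point on $C$, and at least two have one on $D$. By freeness none has a fixed point on both. This proves the first assertion, and shows that both actions are faithful.

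Let $r_i$ be the number of orbits with stabilizer $H_i$. The cyclic triple cover $C/H_1\to C/G$ has $r_2$ branch points, and $C/H_2\to C/G$ has $r_1$. The Hurwitz formula gives
\[ g_{C/H_1}=r_2-2,\qquad g_{C/H_2}=r_1-2,\qquad g_C-1=3(r_1+r_2-3). \]
Thus $r_1,r_2\geq2$ and $g_C-1\geq3$, and likewise for $D$. By \eqref{basic} equality holds everywhere, so every $r_i$ is $2$.
\end{proof}

\begin{lem}\label{homology}
$H_1(S,\Z)\cong(\Z/3)^5$.
\end{lem}

\begin{proof}
Let $T$ and $T'$ be the groups of all lifts of elements of $G$ to the universal covers of $C$ and $D$. Then $\pi_1(S)$ is the fibre product $T\times_GT'$. By Lemma \ref{curves}, both $T$ and $T'$ are isomorphic to the orbifold fundamental group
\[ \langle a,b,c\mid a^3=b^3=c^3=(abc)^3=1\rangle. \]
Let $R$ be the kernel of $T\to G$ and put $P=T/[T,R]$. Define $R'$ and $P'$ in the same way, and put $Q=P\times_GP'$. The groups $P$, $P'$, $Q$ are central extensions of $G$.

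For $t\in T$ and $r\in R$, choose $t'\in T'$ with the same image in $G$ as $t$. Then $([t,r],1)=[(t,t'),(r,1)]$ is a commutator in $\pi_1(S)$. By symmetry, the whole kernel $[T,R]\times[T',R']$ of the surjection $\pi_1(S)\to Q$ lies in the commutator subgroup. Hence $H_1(S,\Z)\cong Q^{ab}$.

In any central extension of $G$, commutators are central, and the commutator map is bilinear and factors through $\Lambda^2G\cong\Z/3$. So the commutator subgroup has order $1$ or $3$, and
\[ (xy)^3=x^3y^3[y,x]^3=x^3y^3. \]
As $P$ is generated by $a,b,c$, it has exponent $3$.

The Heisenberg group $U$ of upper unitriangular $3\times3$ matrices over $\mathbb{F}_3$ is a nonabelian central extension of $G$. It has exponent $3$, so arbitrary lifts to $U$ of the images of $a,b,c$ in $G$ define a homomorphism $T\to U$ over $G$. This homomorphism sends $R$ to the centre, and so factors through $P$. Its image and the centre together generate $U$. Therefore $P$ is nonabelian, and $P^{ab}=T^{ab}\cong(\Z/3)^3$ gives $|P|=3^4$.

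The same holds for $P'$. Thus $Q$ has exponent $3$ and order $3^4\cdot3^4/3^2=3^6$. It maps onto the nonabelian group $P$, so its commutator subgroup has order $3$, and $Q^{ab}\cong(\Z/3)^5$.
\end{proof}

\begin{lem}\label{points}
Any two points of $S$ are rationally equivalent.
\end{lem}

\begin{proof}
Put $N_i=\sum_{h\in H_i}h$ and $N=\sum_{g\in G}g$ in $\Z[G]$, so that
\[ 3=N_1+N_2+N_3+N_4-N. \]
For $x\in C$ and $i=1,2$, the divisor $N_ix$ is a fibre of $C\to C/H_i\cong\PP^1$, and $Nx$ is a sum of three such fibres. Hence $3N_i=N$ on $\Pic(C)$ for $i=1,2$. Similarly $3N_i=N$ on $\Pic(D)$ for $i=3,4$.

Consider the bilinear map
\[ \Pic(C)\times\Pic(D)\to CH_0(S),\qquad \langle\alpha,\beta\rangle=\pi_*(\alpha\times\beta). \]
Since $\langle g\alpha,\beta\rangle=\langle\alpha,g^{-1}\beta\rangle$, the operators $N_i$ and $N$ can be moved from one argument to the other. So $3\langle N_i\alpha,\beta\rangle=\langle N\alpha,\beta\rangle$ for all four $i$, and
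\[ 9\langle\alpha,\beta\rangle=4\langle N\alpha,\beta\rangle-3\langle N\alpha,\beta\rangle=\langle N\alpha,\beta\rangle. \]
Now $N$ kills $\Pic^0(C)$, because $C/G\cong\PP^1$, and $\Pic^0(C)=9\Pic^0(C)$. Therefore $\langle\alpha,\beta\rangle=0$ whenever $\deg\alpha=0$, and by symmetry whenever $\deg\beta=0$. So the class $\langle x,y\rangle$ of the point $\pi(x,y)$ depends on neither $x$ nor $y$.
\end{proof}

The Grothendieck group is now obtained in the usual way; compare \cite[Proposition 2.1]{BBS} and \cite[Lemma 2.7]{GS}.

\begin{prop}\label{K}
The Betti numbers of $S$ are $1,0,2,0,1$, and
\[ K(S)\cong\Z^4\oplus(\Z/3)^5. \]
\end{prop}

\begin{proof}
We have $b_1=b_3=2q=0$, and the Euler number is $(2-2g_C)(2-2g_D)/9=4$. So $b_2=2$. The exponential sequence, universal coefficients and Lemma \ref{homology} give
\[ \Pic(S)\cong H^2(S,\Z)\cong\Z^2\oplus(\Z/3)^5. \]
On any surface the map $(\rk,\det)\colon K(S)\to\Z\oplus\Pic(S)$ is onto, and its kernel is the image of the homomorphism $CH_0(S)\to K(S)$ sending $p$ to $[\OO_p]$; see \cite[Examples 15.1.5 and 15.3.6]{Fu}. By Lemma \ref{points} this kernel is generated by a single class $[\OO_p]$. Since $\chi(\OO_p)=1$, the map $(\rk,\det,\chi)\colon K(S)\to\Z\oplus\Pic(S)\oplus\Z$ is an isomorphism.
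\end{proof}

\section{The derived category of $S$ for $G=(\Z/3)^2$}

\begin{defi}
(1) Objects $\LL_1,\dots,\LL_n$ of $D^b(S)$ form an \emph{exceptional sequence} if $\Ext^*(\LL_i,\LL_i)=\mathbb{C}$ for all $i$ and $\Ext^*(\LL_i,\LL_j)=0$ for $i>j$.

(2) A \emph{quasiphantom category} is an admissible subcategory $\A\subset D^b(S)$ with $HH_*(\A)=0$ and $K(\A)$ finite \cite{GO}.
\end{defi}

\begin{thm}[Lee]\label{main}
Every surface $S=(C\times D)/G$ isogenous to a higher product of unmixed type with $p_g=q=0$ and $G=(\Z/3)^2$ carries exceptional sequences of four line bundles. No exceptional sequence in $D^b(S)$ is longer. The left or right orthogonal complement $\A$ of any exceptional sequence of length four is a quasiphantom category with $K(\A)\cong(\Z/3)^5$.
\end{thm}

We prove the first assertion here and the other two in \S4.

\subsection{The curve $C$ on a quadric}

\begin{lem}\label{acyclic}
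There are acyclic $G$-equivariant line bundles $L$ on $C$ and $M$ on $D$.
\end{lem}

\begin{proof}
By symmetry it is enough to treat $C$. We claim that the quotient maps define an embedding
\[ (\phi_1,\phi_2)\colon C\to C/H_1\times C/H_2\cong\PP^1\times\PP^1. \]
No point is fixed by both $H_1$ and $H_2$, so at each point one of the $\phi_i$ is unramified. If $x$ and $x'$ have the same image, then $x'=h_1x=h_2x$ with $h_i\in H_i$. The element $h_2^{-1}h_1$ fixes $x$, so it lies in $H_1$ or in $H_2$. Hence $h_2=1$ or $h_1=1$, and $x'=x$. This proves the claim.

Both $\phi_i$ have degree $3$, so $C$ has bidegree $(3,3)$. Put $L=\OO(2,-1)|_C$. In the exact sequence
\[ 0\to\OO(-1,-4)\to\OO(2,-1)\to L\to0 \]
the first two sheaves are acyclic by the K\"unneth formula, since $\OO_{\PP^1}(-1)$ is acyclic. Therefore $L$ is acyclic.

Finally, $G$ acts on $C/H_i\cong\PP^1$ through a cyclic group, so it fixes a point $p_i$. The divisors $E_i=\phi_i^*p_i$ are $G$-invariant, and this makes $L\cong\OO_C(2E_1-E_2)$ equivariant.
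\end{proof}

\subsection{Exceptional sequences on $S$}

Since $G$ acts freely, equivariant line bundles on $C\times D$ descend to $S$.

\begin{prop}\label{sequence}
Give each of the line bundles
\[ \OO_C\boxtimes\OO_D,\qquad L^{-1}\boxtimes\OO_D,\qquad \OO_C\boxtimes M^{-1},\qquad L^{-1}\boxtimes M^{-1} \]
any $G$-equivariant structure. Their descents $\LL_1,\LL_2,\LL_3,\LL_4$ form an exceptional sequence on $S$.
\end{prop}

\begin{proof}
We have $\Ext^*(\LL_i,\LL_i)=H^*(S,\OO_S)=\mathbb{C}$, as $p_g=q=0$. For $i>j$, the bundle $\pi^*(\LL_i^{-1}\otimes\LL_j)$ is an external product whose first factor is $L$ or whose second factor is $M$. It is acyclic by the K\"unneth formula, so
\[ \Ext^*(\LL_i,\LL_j)=H^*\bigl(C\times D,\pi^*(\LL_i^{-1}\otimes\LL_j)\bigr)^G=0. \qedhere \]
\end{proof}

\section{Quasiphantom categories}

An exceptional sequence generates an admissible subcategory \cite[Theorem 3.2]{Bo}. Its members and its left or right orthogonal complement therefore form a semiorthogonal decomposition of $D^b(S)$. Grothendieck groups are additive in such decompositions. For Hochschild homology we have the following general facts.

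\begin{thm}[{\cite[Theorem 8.3, Corollaries 7.5 and 8.4]{Ku}}]\label{HH}
Let $X$ be a smooth projective variety.
\begin{enumerate}
\item $HH_t(X)\cong\bigoplus_pH^{t+p}(X,\Omega_X^p)$.
\item If $D^b(X)=\langle\A_1,\dots,\A_m\rangle$ is a semiorthogonal decomposition, then $HH_*(X)\cong\bigoplus_iHH_*(\A_i)$.
\item The subcategory generated by an exceptional object has one-dimensional Hochschild homology.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{acyclic} and Proposition \ref{sequence} provide exceptional sequences of four line bundles. Let $\A$ be the complement of any exceptional sequence, of length $n$. By Proposition \ref{K},
\[ \Z^n\oplus K(\A)\cong K(S)\cong\Z^4\oplus(\Z/3)^5. \]
Hence $n\leq4$. Suppose that $n=4$. Comparing ranks and torsion subgroups, we get $K(\A)\cong(\Z/3)^5$. By Theorem \ref{HH} and the Hodge decomposition,
\[ 4+\dim HH_*(\A)=\dim HH_*(S)=\sum_ib_i(S)=4, \]
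so $HH_*(\A)=0$.
\end{proof}

\section{Discussions}

The divisors $E_1$ and $E_2$ in the proof of Lemma \ref{acyclic} are orbits of ramification points with different stabilizers. So $L$ is the line bundle used in \cite{Lee}, and the choice of equivariant structures in Proposition \ref{sequence} is Lee's choice of four characters. We thus recover his sequences, and his further results on their endomorphism algebras and heights apply to ours. Moreover $3E_1$ and $3E_2$ are linearly equivalent, so $L^2\cong\OO(1,1)|_C\cong\omega_C$. Hence $L$ is the $G$-invariant theta characteristic of $C$, which is unique by \cite{CKKL}.

Our arguments make essential use of the particular group. Lemmas \ref{points} and \ref{acyclic} need the rational quotients of Lemma \ref{curves}. Lemma \ref{homology} needs $3$ to be odd, so that the central extensions which occur still have exponent $3$. The results of \cite{Ki} and \cite{Sh}, which we have avoided, also cover $G=(\Z/2)^3$, $(\Z/2)^4$ and $(\Z/5)^2$, and we make no claim about those cases.

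\end{document}
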